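# Two-Loop Corrections to the Supersymmetric Charged Higgs Fermionic Decay

Claude

*Autonomous unpublished manuscript*

**Abstract**

The flavor-independent corrections to the charged Higgs couplings to leptons and light quarks in the MSSM are calculated at order $\alpha_t\alpha_s$, including stops and gluinos. For a common superpartner mass $M$ well above the weak scale, the result is obtained in closed form as a function of $m_{H^\pm}/M$. The two-loop term enhanced by $\tan\beta$ changes its one-loop counterpart by 10 to 25% for $m_{H^\pm}=|A_t|=M$, and it does not vanish at $A_t=0$. The calculation rests on an expression for the couplings valid to all orders in $\alpha_s$. For a light charged Higgs this expression also determines the leading top quark correction through four loops.

## 1. Introduction

At tree level, the charged Higgs boson of the Minimal Supersymmetric Model (MSSM) couples to up-type and down-type fermions with strengths $m_u\cot\beta$ and $m_d\tan\beta$. Loops of third generation quarks and squarks multiply these couplings by factors $f^-$ and $f^+$, common to all light flavors. Díaz [1] calculated both factors at one loop, defining $\tan\beta$ through the decay $A\to l^+l^-$, and found a correction to $f^-$ that grows with $\tan\beta$ and with the squark mixing. For heavy squarks, effects of this kind are described by kinetic mixing of the two doublets [2].

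The electroweak corrections to the decay are now known completely at one loop, with Sudakov logarithms resummed [3]. The flavor-dependent gluino vertices are known at one loop, and their leading parts at two loops [4]. Two-loop Higgs self energies are also available. The gluon corrections to the quark loops were given in ref. [5]. The squark and gluino graphs have been reduced to integrals that are evaluated numerically, and applied to the Higgs masses [6]. Their slope at zero momentum was obtained analytically in ref. [7]. The definition of $\tan\beta$ through $A\to\tau^+\tau^-$ has been extended to the two-loop terms of order $N_c^2$ [8]. To our knowledge, however, the stop contribution to $f^\pm$ has not been calculated beyond one loop.

Here we calculate it at order $\alpha_t\alpha_s$, where $\alpha_t=h_t^2/4\pi$ and $h_t$ is the top Yukawa coupling. We keep the dependence on the Higgs mass and, for a common superpartner mass, do all the integrals analytically. In section 2 we express $f^\pm$ to all orders in terms of scalar two-point functions. In section 3 we reduce the two-loop graphs for arbitrary masses. Section 4 contains the results, and the integrals are evaluated in the appendix.

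We take real parameters and no flavor mixing. As in ref. [1], only colored particles circulate in the loops, but these now include gluons and gluinos.

## 2. Renormalization scheme

Let $\Phi_1=i\sigma_2H_1^*$ and $\Phi_2=H_2$, with expectation values $v_i/\sqrt2$ at the minimum of the corrected potential. We use the variables $\chi_i=\phi_i^+/v_i$ in the charged channel and $\chi_i=\sqrt2\,{\rm Im}\,\phi_i^0/v_i$ in the CP-odd channel, and label the channels by $+$ and $0$. These variables are unchanged by field renormalization. Light down-type quarks and leptons couple to $m_f\chi_1$, and light up-type quarks to $m_f\chi_2$.

Integrating out the colored fields gives a gauge invariant action for the Higgs and electroweak gauge fields. At its minimum, the quadratic part is invariant under a shift of $\chi$ along $e=(1,1)$, accompanied by a gradient in $W_\mu$ or $Z_\mu$. A constant shift shows that the inverse propagator of $\chi$ annihilates $e$ at $s\equiv p^2=0$. Since this matrix is symmetric, it has the form

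$$\Gamma(s)=s\,k(s)-\Lambda\,nn^T,\qquad n=(1,-1),\tag{1}$$

with $\Lambda$ constant. At tree level $k={\rm diag}(v_1^2,v_2^2)$. We define

$$V_i=(ke)_i,\qquad V=V_1+V_2,\qquad N=\frac{\det k}{V},\qquad u=\frac{(-V_2,V_1)}{V}.$$

A longitudinal $W$ field is gauge equivalent to a scalar along $e$, so its two-point function is $g^2V^+(s)/4$. The transverse function takes the same value at $s=0$, and the same argument applies to the $Z$. Therefore

$$v_F^2\equiv(\sqrt2G_F)^{-1}=V^+(0),\qquad \rho=V^+(0)/V^0(0).\tag{2}$$

This use of the Ward identities follows refs. [5,9].

The residue at the Higgs pole does not depend on the gauge. We take the Landau gauge, in which scalars and vectors do not mix. From $e^Tku=0$, $u^Tku=N$, $n\cdot e=0$ and $n\cdot u=-1$ we obtain

$$\Gamma^{-1}(s)=\frac{ee^T}{sV}+\frac{uu^T}{sN-\Lambda}.$$

The first term contains the Goldstone pole and the second the physical pole. In units of $m_f/v_F$, the couplings of the physical state are

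$$\zeta\equiv(-\zeta_d,\zeta_u)=\frac{v_F\,u}{\sqrt{(sN)'}}\bigg|_{sN=\Lambda},\tag{3}$$

where a prime denotes differentiation with respect to the argument.

Following ref. [1], we fix $\tan\beta$ by the leptonic width of the $A$, that is $t_\beta\equiv|\zeta_d^0|$. The charged Higgs vertex is then

$$\Gamma^{H^+d\bar u}=\frac{i}{\sqrt2v_F}\Big[\frac{m_u}{t_\beta}f^-(1-\gamma_5)+m_dt_\beta f^+(1+\gamma_5)\Big],\qquad f^+=\frac{\zeta_d^+}{t_\beta},\quad f^-=t_\beta\,\zeta_u^+.\tag{4}$$

Ref. [1] normalizes the couplings with $\alpha$, $m_W$ and $m_Z$ instead of $G_F$. Its $f^+$ equals ours, and its $f^-$ is ours divided by $1-\Delta r$, where $\Delta r$ is the usual correction to muon decay.

Eq. (3) holds to all orders in our class of graphs. It also controls the expansion at large $\tan\beta$. As $v_1\to0$ at fixed Lagrangian couplings, $V_1\propto v_1$ and $N\propto v_1^2$, so $\zeta_u$ stays finite. Thus $f^-$ grows at most linearly with $\tan\beta$, and there is no series in $\alpha_t\tan\beta$ to resum.

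## 3. The $H^+d\bar u$ vertex at two loops

Write $k_{ij}=v_iv_j(\delta_{ij}+\pi_{ij})$, so that $s\,\pi_{ij}(s)=\Pi_{ij}(s)-\Pi_{ij}(0)$ in terms of the self energies. Let the indices $G$ and $H$ denote projections on $(c_\beta,s_\beta)$ and $(-s_\beta,c_\beta)$. To first order in $\pi$, with $v^2=v_1^2+v_2^2$,

$$V=v^2(1+\pi_{GG}),\qquad N=\frac{v_1^2v_2^2}{v^2}(1+\pi_{HH}),$$

$$\frac{V_1}{V}=\frac{v_1^2}{v^2}(1-t_\beta\pi_{GH}),\qquad\frac{V_2}{V}=\frac{v_2^2}{v^2}\Big(1+\frac{\pi_{GH}}{t_\beta}\Big).$$

Eqs. (2)–(4) then give

$$|f^+|=1+{\rm Re}\Big[\frac{\pi^+_{GH}}{t_\beta}-\frac{(s\pi^+_{HH})'}{2}\Big]_{m_{H^\pm}^2}-{\rm Re}\Big[\frac{\pi^0_{GH}}{t_\beta}-\frac{(s\pi^0_{HH})'}{2}\Big]_{m_A^2},\tag{5}$$

$$f^+f^-=1+\pi^+_{GG}(0)-\Big[(t_\beta-t_\beta^{-1})\pi^+_{GH}+(s\pi^+_{HH})'\Big]_{m_{H^\pm}^2}.\tag{6}$$

A constant added to $\pi_{22}$ in both channels cancels in these formulas, and we drop such constants below.

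We first calculate $\Pi_{ij}$ at $v=0$, in the $\overline{\rm DR}$ scheme at a scale $Q$. The quarks couple to $h_td_i\Phi_i$ and the squarks to $h_t\tau_i\Phi_i$, where $d=(0,1)$ and $\tau=(-\mu,A_t)$. Graphs with both Higgs legs on one quartic vertex do not depend on $s$. The remaining graphs give

$$\Pi_{ij}=\frac{N_ch_t^2}{16\pi^2}\big[d_id_j\Pi_0+(d_i\tau_j+\tau_id_j)\Pi_1+\tau_i\tau_j\Pi_2\big].$$

We use Euclidean momenta with $p^2=-s$ and $\int_k=\int d^4k/\pi^2$, and put

$$a=\frac{\alpha_s}{3\pi},\qquad \ell=\ln\frac{-s-i0}{Q^2},\qquad D_1=k^2+m_Q^2,\qquad D_2=(k+p)^2+m_U^2.$$

The denominators $D_3,D_4$ are $D_1,D_2$ with $k\to l$. At one loop,

$$\Pi_0=\int_k\frac{2k\cdot(k+p)}{k^2(k+p)^2}=s(2-\ell),\qquad\Pi_1=0,\qquad\Pi_2=\int_k\frac1{D_1D_2}.$$

The one-loop self energy subgraphs are standard [10]. In Feynman gauge the squark inverse propagator is $k^2+m^2-a\sigma_m$, and the gluino multiplies the quark kinetic term by $1+a\Sigma_m$. Here

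$$\sigma_m=2(k^2-m^2)B_m-2(k^2+m_{\tilde g}^2)B_{m_{\tilde g}}+2A_0(m^2)-2A_0(m_{\tilde g}^2),$$

$$\Sigma_m=-2\int_0^1d\xi\,\xi\ln\frac{\xi m^2+(1-\xi)m_{\tilde g}^2+\xi(1-\xi)k^2}{Q^2},$$

$$B_m=2-\ln\frac{m^2}{Q^2}-\Big(1+\frac{m^2}{k^2}\Big)\ln\Big(1+\frac{k^2}{m^2}\Big),\qquad A_0(m^2)=m^2\Big(1-\ln\frac{m^2}{Q^2}\Big).$$

Gluon exchange between the two squarks contributes to $\Pi_2$ the term

$$a\int_{k,l}\frac{(k+l)\cdot(k+l+2p)}{D_1D_2D_3D_4\,(k-l)^2}.$$

Its numerator equals

$$D_1+D_2+D_3+D_4-(k-l)^2+2(s-m_Q^2-m_U^2).$$

The term $-(k-l)^2$ cancels the graph with the strong four-squark vertex, which is $a(\int_k1/D_1D_2)^2$. Adding the self energy insertions, we find

$$\Pi_2^{(2)}=a\Big\{\int_k\Big[\frac{2B_{m_Q}(k)}{D_1D_2}+\frac{\sigma_{m_Q}(k)}{D_1^2D_2}\Big]+(m_Q\leftrightarrow m_U)+2(s-m_Q^2-m_U^2)J_g\Big\},\tag{7}$$

$$J_g=\int_{k,l}\frac1{D_1D_2D_3D_4(k-l)^2}.$$

Gluino exchange turns the squark pair into a quark pair. With the sign convention of refs. [4,7], it adds to the Yukawa coupling $h_td_i$ the vertex

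$$-2a\,m_{\tilde g}h_t\tau_i\int_k\frac1{D_1D_2[(k-l)^2+m_{\tilde g}^2]}.$$

Closing the quark loop with $2l\cdot(l+p)=l^2+(l+p)^2+s$ gives

$$\Pi_1^{(2)}=-2a\,m_{\tilde g}\Big\{\int_k\frac{B_{m_{\tilde g}}(k)}{D_1D_2}+(m_Q\leftrightarrow m_U)+sJ_{\tilde g}\Big\},\tag{8}$$

$$J_{\tilde g}=\int_{k,l}\frac1{D_1D_2\,l^2(l+p)^2[(k-l)^2+m_{\tilde g}^2]}.$$

The poles subtracted from $B_m$ in eqs. (7) and (8) are cancelled by the squark mass counterterms and by those corresponding to

$$dh_t^2/d\ln Q^2=-4ah_t^2,\qquad dA_t/d\ln Q^2=4am_{\tilde g}.$$

After subtraction at $s=0$, both expressions converge in four dimensions.

Finally, $\Pi_0$ receives the ordinary gluon correction and the gluino term

$$\Pi_0^{\tilde g}=-a\int_k\big[\Sigma_{m_Q}(k)+\Sigma_{m_U}(k)\big]\frac{2k\cdot(k+p)}{k^2(k+p)^2}.\tag{9}$$

Eqs. (7)–(9) are special cases of the graphs in ref. [6]. For arbitrary masses they involve only standard scalar integrals [11].

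Eq. (6) also requires $\pi^+_{GG}(0)$, where the top mass cannot be neglected. To restore it, consider the two-doublet model without superpartners in which the top quark has the $\overline{\rm MS}$ couplings

$$y_i=h_t\Big\{d_i\Big[1+a-\frac a2\big(\Sigma_{m_Q}(0)+\Sigma_{m_U}(0)\big)\Big]-2a\,m_{\tilde g}C_0\,\tau_i\Big\},$$

$$C_0=\int_k\frac1{(k^2+m_Q^2)(k^2+m_U^2)(k^2+m_{\tilde g}^2)}.$$

The term $+a$ converts from $\overline{\rm DR}$ to $\overline{\rm MS}$ [7]. In this model $\pi^{+,0}_{ij}=N_cy_iy_jT^{+,0}(s)/16\pi^2$, where $T^{+,0}$ are QCD correlators, known at two loops for all $s$ [5]. We need two limits. For $|s|\gg m_t^2$ both equal [12]

$$T=2-\ell+a\big(3\ell^2-17\ell+\tfrac{131}4-12\zeta(3)\big).\tag{10}$$

At $s=0$, with $\ell_t=\ln[\overline m_t^2(Q)/Q^2]$, one has [13]

$$T^+(0)=\tfrac12-\ell_t+a\big(3\ell_t^2-2\ell_t+\tfrac{13}4-\tfrac{\pi^2}3\big).\tag{11}$$

Now subtract this model from the MSSM, and let $M$ be the superpartner mass scale. In the large mass expansion, the only unsuppressed subgraphs attached to light quark lines are the kinetic and Yukawa terms, and these cancel by the choice of $y_i$. For $|s|\ll M^2$ the difference is therefore a local $SU(2)$ invariant kinetic term plus power corrections. For $|s|\gtrsim M^2$ it can be expanded directly in $v$, away from the squark threshold. In both regions we may set $v=0$ in the difference, with an error of order $v^2/M^2$ up to logarithms:

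$$\pi^{+,0}_{ij}=\frac{N_c}{16\pi^2}\Big\{y_iy_jT^{+,0}+h_t^2\Big[aF_0\,d_id_j+aF_1\frac{d_i\tau_j+\tau_id_j}{M}+F_2\frac{\tau_i\tau_j}{M^2}\Big]\Big\}.\tag{12}$$

Here

$$F_2=M^2\,\frac{\Pi_2(s)-\Pi_2(0)}s,\qquad \frac{aF_1}M=\frac{\Pi_1(s)-\Pi_1(0)}s+2a\,m_{\tilde g}C_0(2-\ell).$$

The function $asF_0$ is eq. (9) with $\Sigma(k)$ replaced by $\Sigma(k)-\Sigma(0)$, and with its constant and linear terms in $s$ removed.

## 4. Results

Define

$$x_G=\frac{A_t-\mu/t_\beta}M,\qquad x_H=\frac{A_t+\mu t_\beta}M,\qquad r=t_\beta\frac{c_\beta y_2-s_\beta y_1}{c_\beta y_1+s_\beta y_2},$$

$$\kappa=\frac{N_c\overline m_t^2(Q)}{8\pi^2v_F^2},\qquad\hat\kappa=\frac{N_ch_t^2s_\beta^2}{16\pi^2},\qquad R_{IJ}=aF_0+a(x_I+x_J)F_1+x_Ix_JF_2 .$$

Substituting eq. (12) in eqs. (5) and (6), we obtain the factors through order $\alpha_t\alpha_s$:

$$\begin{aligned}f^+f^-=1&+\kappa\Big[T^+(0)-(1-t_\beta^{-2})\,rT^+-t_\beta^{-2}r^2(sT^+)'\Big]\\&+\hat\kappa\Big[R_{GG}(0)-(1-t_\beta^{-2})R_{GH}-t_\beta^{-2}(sR_{HH})'\Big],\end{aligned}\tag{13}$$

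evaluated at $s=m_{H^\pm}^2$, and

$$|f^+|=1+\frac\kappa{t_\beta^2}{\rm Re}\Big\{\big[rT^+-\tfrac12r^2(sT^+)'\big]_{m_{H^\pm}^2}-\big[rT^0-\tfrac12r^2(sT^0)'\big]_{m_A^2}\Big\}.\tag{14}$$

The functions $F_n$ cancel in eq. (14) because $m_{H^\pm}^2-m_A^2={\cal O}(v^2)$. For $m_{H^\pm}\gg m_t$, eq. (10) applies in both channels and $|f^+|=1$ up to terms of order $v^2/m_{H^\pm}^2$.

In this heavy Higgs region the terms of order $\alpha_b\alpha_s$ are obtained by adding to eq. (13) its image under $t\to b$ and $\beta\to\pi/2-\beta$. The only term not given by this symmetry is the one containing $T^+(0)$. It is of order $m_b^2/v^2$, with no $\tan\beta$ enhancement, and is negligible.

We now take $m_Q=m_U=m_{\tilde g}=M$ and set

$$L=\ln\frac{M^2}{Q^2},\qquad z=\frac s{M^2}=4\sin^2\frac\theta2 .$$

Then $r=(1-ax_H)/(1-ax_G)$ and $\hat\kappa=\kappa[1-2a(1+L-x_G)]$. The integrals in the appendix give $F_2=b/z+a\tilde F_2$ and

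$$F_0=\Big(1+\frac4z-\frac2{z^2}\Big)\theta^2-\Big(7+\frac2z\Big)b-\frac72+\frac2z,\tag{15}$$

$$F_1=2-L+\Big(\frac{\theta^2}z-1\Big)\ln(-z)-\frac2z\Big[2(3-L)b-2-\Big(1-\frac2z\Big)\theta^2+3\Omega\Big],\tag{16}$$

$$\begin{aligned}z\tilde F_2={}&4(2-L)\Big(1+b-\frac\theta{\sin\theta}\Big)+4b-8+4\Big(1-\frac1z\Big)\theta^2\\&+8E\cot\frac\theta2+\Big(2-\frac4z\Big)\big[\Psi(2\theta)-2\Psi(\theta)\big].\end{aligned}\tag{17}$$

In terms of the Clausen functions ${\rm Cl}_2(\theta)=\sum\sin n\theta/n^2$ and ${\rm Cl}_3(\theta)=\sum\cos n\theta/n^3$,

$$\begin{aligned}b&=2-\theta\cot\tfrac\theta2,\\
E&=\int_0^\theta\phi\big(\tfrac12\cot\tfrac\phi2-\tan\tfrac\phi2\big)d\phi=\theta\ln[\sqrt z\,(4-z)]+{\rm Cl}_2(\theta)-2{\rm Cl}_2(\pi-\theta),\\
\Omega&=\tfrac12\int_0^\theta\phi^2\cot\tfrac\phi2\,d\phi=\tfrac12\theta^2\ln z+2\theta\,{\rm Cl}_2(\theta)+2{\rm Cl}_3(\theta)-2\zeta(3),\\
\Psi(\theta)&=\int_0^\theta\frac{(\theta-\phi)\phi^2}{4\sin^2(\phi/2)}d\phi=6\zeta(3)-6{\rm Cl}_3(\theta)-4\theta\,{\rm Cl}_2(\theta)-\theta^2\ln(2\sin\tfrac\theta2).\end{aligned}$$

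Values outside $0<z<4$ follow by continuation with $z\to z+i0$. Eqs. (13)–(17) are our main result.

We have made five checks.

1. At one loop and $z\to0$, the second line of eq. (13) becomes $-\hat\kappa\mu A_t/(6M^2s_\beta^3c_\beta)$. This is the sum of the stop mixing terms in the asymptotic formula of ref. [1], whose parameters are $r_1=x_H/t_\beta$ and $r_3=-x_G$.

2. At two loops, $F_0(0)=0$, $F_1(0)=-(4+L)/3$ and $\tilde F_2(0)=7/6$. These values reproduce all the $X_t$-dependent terms in eq. (14) of ref. [7].

3. The explicit $Q$ dependence of $F_1$ and $F_2$ cancels against the running of $h_t$, $A_t$ and the squark masses, $dM^2/d\ln Q^2=-4aM^2$. This follows for all $z$ from $zb'=\theta/\sin\theta-1$.

4. For $-z\to\infty$, supersymmetry requires the quark and squark correlators to agree. With $\lambda=\ln(-z)$ we have $b\to2-\lambda$, $\theta^2\to-\lambda^2$ and $E\cot(\theta/2)\to3\lambda^2/4$, while $\Psi(2\theta)-2\Psi(\theta)$ tends to a constant. Both $zF_2$ and $(1+2a+2aL)T+aF_0$ then tend to $-\ell+a(2\ell^2-12\ell)$, up to constants.

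5. At threshold, the last term of eq. (17) has imaginary part $2\pi^3$. This gives the Coulomb correction $2\pi\alpha_s/3\beta_z$ to the squark pair rate, where $\beta_z=\sqrt{1-4/z}$.

The part of eq. (13) that grows with $\tan\beta$ is

$$f^+f^--1\simeq-\hat\kappa\,t_\beta\frac\mu M\Big[\frac{A_t}MF_2+a(F_1-2+\ell)\Big].\tag{18}$$

For $m_{H^\pm}=M=Q$, that is $\theta=\pi/3$, the bracket equals

$$\frac{A_t}M\,(0.186+1.36\,a)-(3.57+3.45\,i)\,a .$$

With $\alpha_s=0.085$, the two-loop terms change its real part by $-11\%$ for $A_t=M$ and by $+24\%$ for $A_t=-M$. At $A_t=0$ the one-loop term is absent and the gluino term gives the whole effect.

For $m_t\ll m_{H^\pm}\ll M=Q$ and any $\tan\beta$, eq. (13) reduces to

$$\begin{aligned}f^+f^-=1&+\kappa\big[T^+(0)-T-t_\beta^{-2}sT'\big]\\&-\frac{\hat\kappa\mu}{Ms_\beta^3c_\beta}\Big\{\frac{A_t}{6M}(1+7a)-a\Big[\frac{10}3-2c_\beta^2+\ln\frac{M^2}{m_{H^\pm}^2}+i\pi\Big]\Big\}.\end{aligned}$$

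We can go beyond two loops in the limit considered in ref. [1], $m_A,m_{H^\pm}\ll m_t\ll M$, if the bottom Yukawa coupling is neglected. The matrices $k^+$ and $k^0$ are then constant, and the superpartners contribute equally to both. The top quark couples to the single combination $w\cdot\chi$, where $w_i=y_iv_i/\sum_jy_jv_j$. Hence, to all orders in $\alpha_s$, the difference $k^+-k^0$ is proportional to $ww^T$. Since $w\cdot e=1$, eq. (2) fixes the coefficient:

$$k^0=k^+-v_F^2\,\Delta\rho\;ww^T,\qquad\Delta\rho=1-1/\rho .$$

For constant $k$ we have $k^{-1}=ee^T/V+uu^T/N$. With $\zeta$ referring to the charged state, this gives

$$v_F^2(k^+)^{-1}=ee^T+\zeta\zeta^T,\qquad v_F^2\big[(k^0)^{-1}\big]_{11}=\rho+t_\beta^2 .$$

Inverting the rank-one relation between $k^0$ and $k^+$, and writing $\zeta_t=w\cdot\zeta$, we find

$$(f^+)^2=1+\frac1{t_\beta^2}\Big[\rho-1-\frac{\Delta\rho\,(1-\zeta_d\zeta_t)^2}{1-\Delta\rho\,(1+\zeta_t^2)}\Big].\tag{19}$$

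The factor $1-\zeta_d\zeta_t$ is zero at tree level, so the last term begins at three loops.

For $\mu=0$, and also in the type II two-doublet model, $w=(0,1)$ and $k_{12}=0$. Then $\zeta_t=\zeta_u=1/\zeta_d$ and

$$f^+=\frac1{f^-}=\sqrt{1+(\rho-1)\cot^2\beta}.\tag{20}$$

The top quark contribution to $\Delta\rho$ is known through four loops [14]:

$$\Delta\rho=\frac{3G_FM_t^2}{8\sqrt2\pi^2}\Big[1-2.8599\frac{\alpha_s}\pi-14.594\Big(\frac{\alpha_s}\pi\Big)^2-93.15\Big(\frac{\alpha_s}\pi\Big)^3\Big],$$

where $M_t$ is the pole mass and $\alpha_s=\alpha_s(M_t)$ for six flavors. Eq. (20) therefore gives the terms of order $G_FM_t^2\alpha_s^3$ in both couplings. At one loop, with $\Delta r\simeq-(c_W^2/s_W^2)\Delta\rho$, it reproduces the remaining $m_t^2$ terms of ref. [1].

The decay rates are

$$\Gamma(H^+\to\tau^+\nu_\tau)=\frac{G_Fm_{H^\pm}}{4\sqrt2\pi}\,m_\tau^2t_\beta^2|f^+|^2,$$

$$\Gamma(H^+\to c\bar s)=\frac{N_cG_Fm_{H^\pm}}{4\sqrt2\pi}\Big[\frac{m_c^2}{t_\beta^2}|f^-|^2+m_s^2t_\beta^2|f^+|^2\Big].$$

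For leptons there are no other corrections of order $\alpha_t\alpha_s$.

For quarks one must also include the gluon and gluino vertices of the light flavors [4], contracted with the vector $\zeta$. The only further graph of order $\alpha_t\alpha_s$ joins a stop bubble to the charm squark line through the $F$-term quartic coupling, and it factorizes. It is included by the replacement

$$\tau_i^{\,c}\to\tau_i^{\,c}-\frac{N_ch_t^2}{16\pi^2}\,\Pi_2^{(1)}\,\tau_i,\qquad\tau^c=(-\mu,A_c),$$

in the one-loop gluino graphs, with $\Pi_2^{(1)}$ evaluated at the momentum of the Higgs leg.

## 5. Concluding Remarks

We have extended the stop corrections to the charged Higgs couplings to two loops. The gluino produces a term proportional to $\mu\tan\beta$ that does not require $A_t$, and for $|A_t|\sim M$ it is a sizable fraction of the one-loop effect. It appears in $f^-$, so it matters most for amplitudes involving the product $f^+f^-$. For a heavy charged Higgs, the leptonic width is protected by $SU(2)$ symmetry once $\tan\beta$ is taken from the leptonic decay of the $A$.

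The closed forms require a common mass. For other spectra, eqs. (13) and (14) hold with the integrals (7)–(9). Our expansion fails close to the squark threshold. We have not calculated the terms of order $\alpha_t^2$ or the two-loop electroweak gauge corrections, and a phenomenological analysis should include the one-loop gauge corrections of ref. [3]. The light Higgs limit of eqs. (19) and (20) is mainly of theoretical interest, given present mass bounds.

## References

1. M.A. Díaz, *Electroweak Corrections to the Supersymmetric Charged Higgs Fermionic Decay*, VAND-TH-93-1 (1993).
2. M. Beneke, P. Ruiz-Femenía and M. Spinrath, arXiv:0810.3768; M. Gorbahn, S. Jäger, U. Nierste and S. Trine, arXiv:0901.2065.
3. F. Domingo and S. Paßehr, arXiv:1907.05468.
4. J. Chang, F. Kirk, M. Mühlleitner and M. Spira, arXiv:2306.11392, and references therein.
5. A. Djouadi and P. Gambino, Phys. Rev. D **51**, 218 (1995).
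6. S.P. Martin, Phys. Rev. D **71**, 016012 (2005); S. Borowka *et al.*, arXiv:1404.7074; G. Degrassi, S. Di Vita and P. Slavich, arXiv:1410.3432; F. Domingo and S. Paßehr, arXiv:2105.01139.
7. E. Bagnaschi, G. Degrassi, S. Paßehr and P. Slavich, arXiv:1908.01670.
8. H. Bahl, D. Meuser and G. Weiglein, arXiv:2311.01889.
9. R. Barbieri *et al.*, hep-ph/9205238.
10. D.M. Pierce, J.A. Bagger, K.T. Matchev and R.-J. Zhang, Nucl. Phys. B **491**, 3 (1997).
11. S.P. Martin and D.G. Robertson, hep-ph/0501132.
12. K.G. Chetyrkin, Phys. Lett. B **390**, 309 (1997), and references therein.
13. S.P. Martin and D.G. Robertson, arXiv:1907.02500.
14. L. Avdeev *et al.*, Phys. Lett. B **336**, 560 (1994); K.G. Chetyrkin, J.H. Kühn and M. Steinhauser, hep-ph/9502291; Y. Schröder and M. Steinhauser, hep-ph/0504055; K.G. Chetyrkin *et al.*, hep-ph/0605201; R. Boughezal and M. Czakon, hep-ph/0606232.
15. D.J. Broadhurst, Z. Phys. C **47**, 115 (1990); J. Fleischer, A.V. Kotikov and O.L. Veretin, hep-ph/9808242.
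16. K.G. Chetyrkin and F.V. Tkachov, Nucl. Phys. B **192**, 159 (1981); A.V. Kotikov, Phys. Lett. B **254**, 158 (1991).

## Appendix A

We derive eqs. (15)–(17) in units $M=1$. For a common mass,

$$\sigma_m=-4B_m,\qquad B_m=2-L-D_1\,\omega(k),\qquad\Sigma_m=b(-k^2)-L,\qquad C_0=\tfrac12,$$

where

$$\omega(k)=\frac{\ln(1+k^2)}{k^2}=\int_1^\infty\frac{d\sigma}{\sigma(\sigma+k^2)}.$$

The one-loop integrals are $\int_k1/(D_1D_2)=b-L$ and $C\equiv\int_k1/(D_1^2D_2)=\theta/(2\sin\theta)$. We also need

$$I_1=\int_k\omega\Big(\frac1{D_2}-\frac1{D_1}\Big),\qquad I_2=\int_k\frac\omega{D_1D_2},\qquad I_3=\int_k\frac\omega{D_2^2}.$$

At $z=0$ these equal $0$, $1$ and $1$.

The representation of $\omega$ makes each $I_n$ a superposition of bubbles with squared masses $\sigma$ and 1. Such a bubble has imaginary part $\pi\sqrt\Delta/z$ for $\sigma<\sigma_0=(\sqrt z-1)^2$, where $\Delta=(z-1-\sigma)^2-4\sigma$. For $z>4$ let $\eta=\ln[(1+\beta_z)/(1-\beta_z)]$. The required integrals are

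$$\int_1^{\sigma_0}\frac{d\sigma}{\sqrt\Delta}=\frac\eta2,\qquad\int_1^{\sigma_0}\frac{d\sigma}{\sigma\sqrt\Delta}=\frac{3\eta}{2(z-1)},\qquad\int_1^{\sigma_0}\frac{\sqrt\Delta\,d\sigma}\sigma=(z-2)\eta-z\beta_z,$$

$$\int_{1+\delta}^{\sigma_0}\frac{\sqrt\Delta\,d\sigma}{\sigma-1}=z\beta_z\Big[\ln\frac{z^{3/2}\beta_z^2}\delta-1\Big]-\frac{z\eta}2\qquad(\delta\to0).$$

For $I_2$ we use partial fractions, and for $I_3$ we differentiate the bubble with respect to its second mass. This gives

$$\frac{{\rm Im}\,I_1}\pi=\Big(1-\frac2z\Big)\eta-\beta_z,$$

$$\frac{{\rm Im}\,I_2}\pi=\int_1^\infty d\sigma\,\frac{\beta_z-\Theta(\sigma_0-\sigma)\sqrt\Delta/z}{\sigma(\sigma-1)}=\Big(\frac32-\frac2z\Big)\eta-\beta_z\ln(z^{3/2}\beta_z^2),$$

$$\frac{{\rm Im}\,I_3}\pi=\int_1^{\sigma_0}\frac{(z+\sigma-1)\,d\sigma}{z\,\sigma\sqrt\Delta}=\frac{2\eta}z .$$

On the cut, $\theta=\pi+i\eta$, $\cot(\theta/2)=-i\beta_z$ and ${\rm Re}\,E=\pi\ln(z^{3/2}\beta_z^2)$. The following functions therefore have the same discontinuities:

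$$I_1=\Big(\frac12-\frac1z\Big)\theta^2-b+1,\qquad I_2=\Big(\frac34-\frac1z\Big)\theta^2+E\cot\frac\theta2,\qquad I_3=\frac{\theta^2}z.\tag{A.1}$$

They have no poles, grow at most logarithmically, and take the correct values at $z=0$. By Liouville's theorem they equal the integrals.

The two five-propagator integrals are known [15]. They follow from eq. (A.1) by integration by parts [16]. Put $K_g=zJ_g$ and $K_{\tilde g}=zJ_{\tilde g}$. Both vanish at $z=0$. By dimensional analysis, squaring each massive propagator in turn and summing gives $K'$.

For $J_g$, the identity generated by $\partial_k\cdot k$ says that inserting

$$\frac2{D_1}+\frac{2-z}{D_2}-\frac{D_1}{D_2}-\frac{D_1-D_3}{(k-l)^2}$$

in the integrand gives zero in four dimensions. The last term drops out by the symmetry $k\leftrightarrow l$. The four massive lines are equivalent, so each of $1/D_1$ and $1/D_2$ gives $K_g'/4$. The term $D_1/D_2$ gives $I_2$. Hence $(4-z)K_g'=4I_2$, or

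$$\frac{dK_g}{d\theta}=4E+\theta^2\Big(2\tan\frac\theta2-\cot\frac\theta2\Big),\qquad K_g=\Psi(2\theta)-2\Psi(\theta).\tag{A.2}$$

In particular $J_g(0)=1$.

For $J_{\tilde g}$, let $D_5=(k-l)^2+1$. The identity generated by $\partial_k\cdot(k-l)$ gives the vanishing insertion

$$\frac2{D_1}+\frac2{D_2}+\frac2{D_5}-\frac{D_5-l^2}{D_1}-\frac{D_5-(l+p)^2}{D_2}.$$

The last two terms contribute equally, so

$$K_{\tilde g}'=\int_k\frac{2-\ell-B_m(k+p)}{D_1^2D_2}=I_3-C\ln(-z).$$

Using $dz=2\sin\theta\,d\theta$, we integrate to find

$$K_{\tilde g}=3\Omega-\tfrac12\theta^2\ln(-z).\tag{A.3}$$

Eqs. (7) and (8) now read

$$z\tilde F_2=4\big[(2-L)b-I_1\big]-8\big[(2-L)(C-\tfrac12)-I_2+1\big]+\Big(2-\frac4z\Big)K_g+4,$$

$$F_1=2-\ell-\frac2z\big[2(2-L)b-2I_1+K_{\tilde g}\big].$$

With eqs. (A.1)–(A.3), these are eqs. (17) and (16).

For $F_0$ we insert

$$b(-k^2)=-k^2\int_4^\infty\frac{\beta_\sigma\,d\sigma}{\sigma(\sigma+k^2)}$$

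in eq. (9). Up to a constant, the $k$ integral is then $(z-\sigma)B_0(z;\sigma,0)$, where $B_0$ is the bubble with squared masses $\sigma$ and 0. For $n\ge1$, the coefficient of $z^{n+1}$ in this expression is $2\sigma^{-n}/[n(n+1)(n+2)]$. The Taylor coefficients of $b$ are $b_n=\int_4^\infty\beta_\sigma\sigma^{-n-1}d\sigma$. Therefore

$$F_0=4\sum_{n\ge1}\frac{b_nz^n}{n(n+1)(n+2)}=2\int_0^1\frac{d\xi}\xi(1-\xi)^2\,b(\xi z).$$

The three moments needed are elementary in the variable $\theta$:

$$\int_0^1\frac{d\xi}\xi\,b(\xi z)=\frac{\theta^2}2-2b,\qquad\int_0^1d\xi\,b(\xi z)=1+b-\frac{\theta^2}z,$$

$$\int_0^1d\xi\,\xi\,b(\xi z)=\frac14+\frac1z-\frac{\theta^2}{z^2}+\Big(\frac12-\frac1z\Big)b .$$

Combining them gives eq. (15).
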